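# Interacting waves on a rotating cosmic string: existence for all data, uniqueness at small energy, and non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spacetime of a rotating cosmic string contains closed timelike curves. We study the defocusing wave equation on it, with data at past null infinity. Every finite-energy datum has a global weak solution. For the quintic equation, this solution is unique when the energy is below an absolute constant, while some larger data have two distinct smooth solutions, however slowly the string rotates. This proves, on this spacetime, the behaviour that Friedman and Morris proposed for interacting fields in the presence of closed timelike curves.

## 1. Introduction

Let $\mathsf S\subset\mathbb R^3$ be the $z$-axis. The rotating string is
$$M=\mathbb R_t\times(\mathbb R^3_x\setminus\mathsf S),\qquad g=-(dt-a\,d\varphi)^2+dr^2+r^2d\varphi^2+dz^2 .$$
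This is the spacetime of [MW], with the direction along the string restored. The $\varphi$-circles with $r<|a|$ are closed timelike curves (CTCs). Locally, $T=t-a\varphi$ and $x$ are Minkowski coordinates. Put
$$D=\nabla_x+a(\nabla\varphi)\partial_t,\qquad P=-\Box_g=\partial_t^2-D\cdot D .$$
We study complex solutions of
$$Pu+N(u)=0,\qquad N(u)=|u|^{p-1}u=\nabla F(u),\quad F(u)=\tfrac{1}{p+1}|u|^{p+1}.\tag{1}$$

### Previous results

For the linear equation on the $(2+1)$-dimensional string, Morgan and Wunsch [MW] constructed microlocally forward solutions on compact sets. These are unique modulo waves whose singularities leave the string. Global linear results on certain smooth spacetimes with CTCs are due to Friedman and Morris [FM] and Bachelot [B].

The paradoxes of time travel concern interactions. The self-consistency principle [F+] and the billiard-ball examples of [EKT] led Friedman and Morris to suggest that interacting fields may still have solutions, but that uniqueness "is likely to hold only for free or weakly interacting fields" [FM]. Friedman's survey [F] poses this as an open problem. Fewster, Higuchi and Wells [FHW] proved it for ODE models in which space is a finite set. I know of no such theorem for a nonlinear wave equation with CTCs.

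When $a=0$ and $p=5$, Shatah–Struwe solutions correspond bijectively to their incoming radiation fields [BS].

### New results

Let $X$ be the space of functions on $M$ with
$$\|u\|_X^2=\sup_{R\ge1}\frac1R\int_{\mathbb R\times B(0,R)}\Big(|u_t|^2+|Du|^2+\frac{|u|^2}{|x|^2}\Big)\,dt\,dx<\infty .$$
A *solution* is a function $u\in X$ with $N(u)\in L^1_{\rm loc}$ that satisfies (1) in $\mathcal D'(M)$.

Write $w(t,\rho,\omega)=\rho\,u(t,\rho\omega)$. We say that $u$ has *incoming data* $\psi\in L^2(\mathbb R\times S^2)$, of *energy* $E=\|\psi\|^2$, if
$$\Psi_R[u](s,\omega):=\frac1{2R}\int_0^R(w_t+w_\rho)(s-\rho,\rho,\omega)\,d\rho\ \rightharpoonup\ \psi\quad\text{in }L^2\text{ as }R\to\infty .$$
This is an averaged form of Friedlander's radiation field. Note that $\|\Psi_R[u]\|\le C\|u\|_X$ for $R\ge1$.

For $c\in\mathbb R^3$, let $R_c=\infty$ if $c\in\mathsf S$, and $R_c=\frac12\operatorname{dist}(c,\mathsf S)$ otherwise. With $n$ the unit normal and integrals over $\mathbb R\times\partial B(c,\rho)$, set
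$$K_c(\rho)=\int|u_t|^2+|n\cdot Du+u/\rho|^2,\qquad A_c(\rho)=\int|n\times Du|^2+2F(u).$$
A solution with data of energy $E$ is *admissible* if it satisfies the Morawetz inequality
$$\int_0^{R_c}\big[A_c+(K_c-C_0E)_+\big]\frac{d\rho}\rho\le C_0E\qquad\text{for all }c.\tag{2}$$
The absolute constant $C_0$ is fixed in Corollary 5. Condition (2) plays the role of Leray's energy inequality. It holds automatically when $\langle x\rangle N(u)\in L^2(M)$ (Lemma 6).

**Theorem 1.** *Let $a\neq0$.*

*(a) If $p>2$, every $\psi\in L^2(\mathbb R\times S^2)$ is the incoming data of an admissible solution.*

*(b) If $p=5$, there is an absolute constant $E_0>0$ such that data of energy $E\le E_0$ have exactly one admissible solution.*

*(c) If $p=5$, there are two distinct admissible solutions with the same incoming data. Both are smooth on $M$ and satisfy $\|u(\cdot,x)\|_{H^m(\mathbb R)}\le C_m\langle x\rangle^{-1}$ for every $m$.*

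For $p=5$, the scaling $u\mapsto\lambda^{1/2}u(\lambda t,\lambda x)$ preserves energy and replaces $a$ by $a/\lambda$. A reflection changes the sign of $a$. So the infimum of the energies at which uniqueness fails is positive, finite, and independent of $a\ne0$.

We also obtain a global linear theory with exact uniqueness.

**Theorem 2.** *Suppose $x\mapsto\|f(\cdot,x)\|_{H^1(\mathbb R)}$ lies in $L^1\cap L^2(\mathbb R^3)$. For every $\psi\in L^2$ there is exactly one $u\in X$ with $Pu=f$ and incoming data $\psi$.*

The solutions in Theorem 1(a) are weak solutions, and part (c) uses complex fields. The separate conjectures of [FM] on compact regions of CTCs are not addressed.

The proof of (a) uses the radius in place of a time function. For (c), we concentrate a wave along a CTC, where it obeys a nonlinear Helmholtz equation whose scattering problem changes orientation.

**Conventions.** We write $u\cdot v=\operatorname{Re}(\bar uv)$ and regard all spaces as real. Unmarked norms and inner products are those of $L^2(\mathbb R\times S^2)$. Constants in $\lesssim$ are absolute.

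## 2. Monotonicity in the radius

Let $\mathcal H$ be the space with norm $\|u\|_2+\|u_t\|_2+\|Du\|_2$, on $M$ or on the part of $M$ over a ball.

**Lemma 3.** *Any $u\in\mathcal H$ with bounded $x$-support is a limit of functions in $C_c^\infty(M)$. If $u\in L^\infty_xL^2_t$, these can be taken bounded in $L^\infty_xL^2_t$.*

*Proof.* Put $\ell(x)=\|u(\cdot,x)\|_{L^2_t}$. Since $\int u\cdot u_t\,dt=0$, we have $|\nabla\ell|\le\|Du\|_{L^2_t}$. Hence $u\min(1,j/\ell)\to u$ in $\mathcal H$, and we may assume $\ell$ is bounded. Multiply by logarithmic cutoffs in $r$ vanishing near $\mathsf S$, whose gradients tend to zero in $L^2_{\rm loc}(\mathbb R^3)$. Then cut off in $t$ and mollify. ∎

Consider a ball $B(c,R)$ that is centred on $\mathsf S$ or disjoint from it. In the second case use $T$ as the time coordinate. Put $w=\rho u(\cdot,c+\rho\omega)$. Let $\mathcal L\ge0$ be the self-adjoint operator on $L^2(\mathbb R\times S^2)$ defined by the angular part of $\int|Du|^2$. It commutes with $\partial_t$, and
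$$w_{\rho\rho}-w_{tt}-\rho^{-2}\mathcal Lw=-\rho Pu,\qquad K_c=\|w_t\|^2+\|w_\rho\|^2 .\tag{3}$$
Hardy's inequality, applied to $\ell$ and to $w$, gives $w|_{\rho=0}=0$ and
$$\int_0^RK_c\lesssim\int_{\mathbb R\times B(c,R)}\Big(|u_t|^2+|Du|^2+\frac{|u|^2}{R^2}\Big)\lesssim\int_0^R(K_c+A_c).\tag{4}$$
The second inequality also holds with $|u|^2/|x-c|^2$ in place of $|u|^2/R^2$.

The next lemma is the Morawetz identity [M], in the stationary form familiar from [PV].

**Lemma 4.** *Let $N=\nabla F$ be continuous with $u\cdot N(u)\ge3F(u)\ge0$, and let $\kappa(\rho)\ge0$ be smooth and nonincreasing. Suppose $u\in\mathcal H$ solves $Pu+\kappa N(u)=0$ over such a ball, with $N(u)\in L^2$. Define $A$ using $\kappa F$, and put $H=K-A$. Then $H\ge0$ and $H'\ge A/\rho$. Consequently, if $H\le h$ on $(0,R')$, then*
$$\int_0^{R'}[A+(K-h)_+]\frac{d\rho}\rho\le2h,\qquad \int_0^\rho(K+A)\le3h\rho\quad(\rho\le R').\tag{5}$$

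*Proof.* By Lemma 3 we may apply bounded joint spectral projections of $i\partial_t$ and $\mathcal L$ to (3). Pair with $w_\rho$ and remove the projections. Together with the chain rule for $F(u)$, this gives
$$H'=2\rho^{-3}\|\mathcal L^{1/2}w\|^2+\int\big[2\rho\kappa(u\cdot N-2F)-2\rho^2\kappa'F\big]\,dt\,d\omega\ \ge\ A/\rho .$$
Thus $(\rho H)'\ge K\ge0$. Since $H$ is integrable, $\rho H\to0$ along a sequence $\rho\to0$, so $H\ge0$. Finally, $(K-h)_+\le A$ when $H\le h$, which gives (5). ∎

**Corollary 5.** *Suppose Lemma 4 applies on $B(0,R)$ with $\kappa=1$, and $\int_0^R(K_0+A_0)\le12ER$. There is an absolute constant $C_0$ such that $H_c(\rho)\le C_0E/2$ whenever $|c|\le R/8$ and $\rho\le\min(R_c,R/4)$.*

*Proof.* Monotonicity gives $H_c(\rho)\le\rho^{-1}\int_0^{2\rho}K_c$. If $c\in\mathsf S$, apply (4) to $B(c,R/2)\subset B(0,R)$. Otherwise let $c'$ be the nearest point of $\mathsf S$. Apply (4) to $B(c,2R_c)\subset B(c',4R_c)$, and use (5) at $c'$. ∎

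**Lemma 6.** *If $u\in X$ and $\langle x\rangle Pu\in L^2(M)$, then $u$ has incoming data. If $u$ also solves (1) with $p>2$, it is admissible.*

*Proof.* Put $f=-\rho Pu$. Then $\int_0^\infty\|f\|(1+K_0^{1/2})\,d\rho<\infty$. Let $\Pi$ project onto $\{1/m\le|i\partial_t|\le m,\ \mathcal L\le m\}$, and put $y=\Pi w$ and $y_\pm=\frac12(y_t\pm y_\rho)$. Then
$$(\partial_\rho\mp\partial_t)y_\pm=\pm\tfrac12(\rho^{-2}\mathcal Ly+\Pi f),\qquad \|y\|\le m(\|y_+\|+\|y_-\|).$$
By Gronwall's inequality, $y_\pm(\cdot\mp\rho,\rho)$ converge in $L^2$ as $\rho\to\infty$. Since $m$ is arbitrary and $\Psi_R[u]$ is bounded, $u$ has data $\psi$, and the limit of $y_+$ is $\Pi\psi$.

Next, (3) gives
$$\|y_+\|^2-\|y_-\|^2=\langle y_t,y_\rho\rangle=\int_0^\rho\langle\Pi f,w_t\rangle .$$
There is no constant term, because $\langle y_t,y_\rho\rangle/\rho$ is integrable near $0$. Also, $h_m=\|y_t\|^2+\|y_\rho\|^2-\rho^{-2}\|\mathcal L^{1/2}y\|^2$ satisfies $h_m'\ge-2\|f\|K_0^{1/2}$. Hence
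$$h_m(\rho)\le4\|\Pi\psi\|^2-2\int_0^\infty\langle\Pi f,w_t\rangle+2\int_\rho^\infty\|f\|K_0^{1/2}.$$
For a solution of (1), $\langle f,w_t\rangle=\rho^2\int\partial_tF(u)=0$. Let $m\to\infty$ and then $\rho\to\infty$. Monotonicity gives $H_0\le4E$, so (5) and Corollary 5 give (2). ∎

## 3. Existence: proof of Theorem 1(a)

Put $N_j(u)=\min(|u|,j)^{p-2}|u|u=\nabla F_j(u)$, with $F_j(0)=0$. Then
$$3F_j\le u\cdot N_j=|u||N_j|\le(p+1)F_j,\qquad|N_j(u)|\le C_j|u|^2 .\tag{6}$$
Let $\kappa_j(\rho)$ be smooth and nonincreasing, equal to $1$ for $\rho\le j$ and to $0$ for $\rho\ge2j$. Put $R=10j$.

**Step 1: a boundary value problem.** Temporarily make $t$ periodic with period $\mathsf T$. Let $\Pi$ project onto $\{|i\partial_t|\le m,\ \mathcal L\le m\}$. Its range is finite-dimensional and lies in $L^4$, as one sees by using the time $T$ over each of the hemispheres $0<\pm\varphi<\pi$. We seek $w\in H^1((0,R);\operatorname{Ran}\Pi)$ with
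$$w_{\rho\rho}-w_{tt}-\rho^{-2}\mathcal Lw=\sigma\,\Pi[\rho\kappa_jN_j(w/\rho)],\qquad w(0)=0,\quad(w_t+w_\rho)(R)=2\Pi\tilde\psi .$$
Here $\sigma\in[0,1]$, and $\tilde\psi$ is $\psi(t+R,\omega)$ restricted to $|t|<\mathsf T/2$.

For any such $w$, the flux $\langle w_t,w_\rho\rangle$ vanishes, as in Lemma 6. Therefore $H(R)\le K(R)=\|(w_t+w_\rho)(R)\|^2\le4E$. The projection does not affect the calculation in Lemma 4, so
$$\int_0^\rho(K+A)\le12E\rho\qquad(\rho\le R).\tag{7}$$

In weak form, the linear problem is a compact perturbation of the coercive form $\int(\|w_\rho\|^2+\rho^{-2}\|\mathcal L^{1/2}w\|^2)$. It is injective by (7), hence invertible. The nonlinear term is continuous and bounded on bounded sets from $H^1$ to $L^2$, because $\|w\|\le C\rho^{1/2}$. It is therefore compact into the dual of $H^1$. By (7) and the Leray–Schauder theorem, there is a solution with $\sigma=1$.

Let $m\to\infty$ and then $\mathsf T\to\infty$. Sobolev's inequality over the two half-balls bounds $u=w/\rho$ in $L^4$, and hence $N_j(u)$ in $L^2$. Local compactness gives a limit $u_j\in\mathcal H$ over $B(0,R)$. It satisfies $Pu_j+\kappa_jN_j(u_j)=0$, the bound (7), and the weak form of the boundary condition. Also $N_j(u_j)\in L^2$, so Corollary 5 applies on $B(0,j)$.

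**Step 2: the data are attained uniformly in $j$.** Fix $\chi\in C_c^\infty(\mathbb R\times S^2)$ supported away from the poles. Constants may now depend on $\chi,a,p,E$, but not on $j$. For $w=\rho u_j$ put
$$\chi_\rho=\chi(t+\rho,\omega),\qquad I(\rho)=\tfrac12\langle w_t+w_\rho,\chi_\rho\rangle .$$
The weak formulation says that $I(R)=\langle\psi,\chi\rangle$ and
$$2I'=\rho^{-2}\langle w,\mathcal L\chi_\rho\rangle+\rho\kappa_j\langle N_j(u_j),\chi_\rho\rangle .\tag{8}$$

By (7), $\sup_t\|w\|_{L^2(S^2)}^2\le2\|w\|\|w_t\|\le C\rho K^{1/2}$. So the first term of (8) has $L^1$ norm $O(L^{-1/2})$ on $[L,2L]$, for $L\ge1$.

For the second term we may assume $L\le2j$. Since $N_j(u_j)\in L^2$, mollification in $t$ justifies the local energy identity
$$\partial_t\big(\tfrac12|u_t|^2+\tfrac12|Du|^2+\kappa_jF_j\big)=D\cdot(u_t\cdot Du).$$
Test it with $\eta(x/L)\Theta(t+|x|)$. Here $\eta\ge0$ is smooth and compactly supported in $B(0,4)\setminus\mathsf S$, and $\Theta'\ge0$ is smooth and compactly supported. Choose them so that $\eta\Theta'\ge1$ on
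$$\Sigma_L=\{L\le\rho\le2L,\ \chi_\rho\ne0\}.$$
Use $u_t\cdot u_\rho\le\frac12(|u_t|^2+|Du|^2)$, and $|\nabla\varphi|\le C/L$ on the support. This gives
$$\int_{\Sigma_L}\kappa_jF_j\le\frac CL\int_{|x|<4L}|u_t||Du|\le C .$$
Now $|\Sigma_L|\le CL^3$ and $|N_j|\le\epsilon^p+(p+1)F_j/\epsilon$. Take $\epsilon=L^{-3/(p+1)}$. The second term of (8) then has $L^1$ norm $O(L^{-1+3/(p+1)})$ on $[L,2L]$.

Since $p>2$, dyadic summation gives, for some $\delta\in(0,1)$,
$$|I(\rho)-\langle\psi,\chi\rangle|\le C\rho^{-\delta}\qquad(1\le\rho\le R).\tag{9}$$

**Step 3: the limit.** A subsequence of $u_j$ converges to some $u\in X$, almost everywhere and weakly in $\mathcal H$ over each ball. By (6) and (7), the functions $N_j(u_j)$ are locally uniformly integrable, so $u$ solves (1). Convexity and Fatou's lemma give (2). Averaging (9) gives $|\langle\Psi_\rho[u]-\psi,\chi\rangle|\le C\rho^{-\delta}$. Such $\chi$ are dense, so $u$ has data $\psi$. ∎

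With $N=0$, the same proof produces a free wave in $X$ with any prescribed data.

## 4. The propagator

We use Sommerfeld's classical kernel on the universal cover and sum over images. Put
$$d^2=r^2+r'^2-2rr'\cos\theta+(z-z')^2,\qquad d_s^2=r^2+r'^2+2rr'\cosh s+(z-z')^2,$$
$$\beta(s,\theta)=\frac1\pi\sum_\pm\frac{\pi\pm\theta}{(\pi\pm\theta)^2+s^2}=\operatorname{Re}\frac2{\pi^2-(\theta+is)^2}.$$
With $\theta$ running over $\varphi-\varphi'+2\pi\mathbb Z$, define
$$G^\pm f(t,x)=\int\sum_\theta\Big[1_{|\theta|<\pi}\frac{f(t-a\theta\mp d,x')}{4\pi d}-\int_0^\infty\frac{f(t-a\theta\mp d_s,x')}{4\pi d_s}\beta(s,\theta)\,ds\Big]dx'.\tag{10}$$
The operators $G=G^+$ and $G^-$ are formal adjoints.

**Proposition 7.**

1. *The integral (10), with absolute values inside, is at most*
$$C\int\Big(\frac1{|x-x'|}+\frac{(rr')^{-1/20}}{|x-x'|^{9/10}}\Big)\sup_t|f(t,x')|\,dx'.$$
2. *For every $m\geq0$, $\ \|G^\pm f(\cdot,x)\|_{H^m_t}\lesssim\int|x-x'|^{-1}\|f(\cdot,x')\|_{H^m_t}\,dx'$.*
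3. *For $f$ as in Theorem 2, $G^\pm f\in X$ and $PG^\pm f=f$. The incoming data of $Gf$ vanish.*
4. *If $v\in X$ has zero incoming data and $\int\langle x\rangle^{-1}\|Pv(\cdot,x)\|_{L^2_t}\,dx<\infty$, then $v=GPv$.*

*Proof.* (1) The two formulas for $\beta$ give $\int_0^1\sum_\theta|\beta|\,ds\lesssim1$, and $\sum_\theta|\beta|\lesssim1/s$ for $s\ge1$. Combine these with $d_s\ge|x-x'|$ and $d_s^2\ge rr'e^s$.

(2) We have $\int e^{-i\nu\theta}\beta\,d\theta=2\sin(\pi|\nu|)e^{-|\nu|s}$. By Poisson summation, uniformly in $\alpha\in\mathbb R$,
$$\int_1^\infty\Big|\sum_\theta e^{-i\alpha\theta}\beta\Big|\,ds\le\sum_{k\in\mathbb Z}e^{-|k+\alpha|}\lesssim1 .$$
After Fourier transformation in $t$, with $\alpha=a\tau$, the kernel is therefore $O(|x-x'|^{-1})$ uniformly in $\tau$. This proves (2), and defines $G^\pm$ on the class in (4).

(3) Separation of variables gives the heat kernel of the Friedrichs operator $\mathsf H_\alpha=-(\nabla+i\alpha\nabla\varphi)^2$ as
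$$(4\pi\sigma)^{-3/2}e^{-(r^2+r'^2+(z-z')^2)/4\sigma}\sum_ke^{ik(\varphi-\varphi')}I_{|k+\alpha|}(rr'/2\sigma).$$
Schläfli's integral for the modified Bessel function reads
$$2\pi I_{|\nu|}(y)=\int_{\mathbb R}e^{-i\nu\theta}\Big[1_{|\theta|<\pi}e^{y\cos\theta}-\int_0^\infty e^{-y\cosh s}\beta\,ds\Big]d\theta .$$
Compare Fourier coefficients, take the Laplace transform in $\sigma$, and continue analytically. For $\operatorname{Re}\mu>0$, the kernel of $(\mathsf H_\alpha+\mu^2)^{-1}$ is then
$$\sum_\theta e^{-i\alpha\theta}\Big[1_{|\theta|<\pi}\frac{e^{-\mu d}}{4\pi d}-\int_0^\infty\frac{e^{-\mu d_s}}{4\pi d_s}\beta\,ds\Big].$$
The bound in (2) holds uniformly in $\mu$. Taking $\alpha=a\tau$ and $\mu\to\pm i\tau$ gives $PG^\pm f=f$. Caccioppoli's inequality at each frequency passes to the limit. For $u=G^\pm f$ and $R\ge1$ it gives
$$\int_{|x|<R}|Du|^2\lesssim\int_{|x|<2R}\big(|u_t|^2+|u|^2+|u||f|\big).$$
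With (2), this bounds $\|u\|_X$ by the $(L^1\cap L^2)_xH^1_t$ norm of $f$.

Suppose now that $f$ is supported over a compact subset of $\mathbb R^3\setminus\mathsf S$. Along a ray, $d^2$ and $d_s^2$ have the form $\rho^2+2b\rho+|x'|^2$ with $b\ge-|x'|$. For large $\rho$, both $\rho/d_s$ and $\rho\,\partial_\rho d_s/d_s$ are bounded uniformly in $s$. They tend to $1$, and $d_s-\rho\to b$. Dominated convergence on the Fourier side shows that $y=\rho G^\pm f$ satisfies
$$(y_t,y_\rho)(\cdot\pm\rho,\rho)\to(y_\infty,\mp y_\infty)\quad\text{in }L^2\tag{11}$$
for some $y_\infty$. So $Gf$ has zero data. The general case follows by density.

(4) Let $\zeta\in C_c^\infty(M)$, and put $y=\rho G^-\zeta$, $\phi=G^-\zeta_t$ and $w=\rho v$. Let $\chi(\rho)$ decrease linearly from $1$ to $0$ on $[R,2R]$ and be constant elsewhere. By Lemma 3 we may test the equations for $v$ and $\phi$ with $\chi\phi$ and $\chi v$. Subtracting gives
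$$\int\chi\,(v\cdot\zeta_t-Pv\cdot\phi)=\frac1R\int_R^{2R}\big(\langle w_\rho,y_t\rangle+\langle w_t,y_\rho\rangle\big)\,d\rho .$$
By (11), the right side is $2\langle2\Psi_{2R}[v]-\Psi_R[v],y_\infty\rangle+o(1)$, which tends to zero. Thus $\partial_t(v-GPv)=0$. Both terms are in $L^2_t$ for almost every $x$, so $v=GPv$. ∎

Parts (3) and (4), with the free waves of Section 3, prove Theorem 2.

*Remark.* The diffracted term in (10) has density $-\beta/(4\pi rr'\sinh s)$ at $t-t'=a\theta+d_s$, and $\beta(0,\theta)=2/(\pi^2-\theta^2)\neq0$. It is therefore singular on every front $t-t'=d_0+a(\varphi-\varphi'+2\pi n)$, $n\in\mathbb Z$. So singularities do leave the string arbitrarily long before their source, a possibility raised in [MW].

## 5. Uniqueness: proof of Theorem 1(b)

We use norms in which time is integrated first, together with a Kato-class condition, as in [BG].

**Proposition 8.** *Let $u$ be admissible, with $p=5$ and $E$ sufficiently small. Put $m(x)=\sup_t|u(t,x)|$. Then*
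$$\|u\|^2_{L^\infty_xL^2_t}\lesssim E,\qquad\sup_x\int\frac{m(x')^4}{|x-x'|}\,dx'\lesssim E .$$

This proves (b). Indeed, the difference $v$ of two admissible solutions has zero data, and $\|Pv\|_{L^2_t}\lesssim(m_1^4+m_2^4)\|v\|_{L^2_t}$. Parts (4) and (2) of Proposition 7 give $\|v\|_{L^\infty_xL^2_t}\lesssim E\|v\|_{L^\infty_xL^2_t}$, so $v=0$.

*Proof of Proposition 8.* Assume $E\le1$ and fix a centre $c$. Put $\bar A=A+(K-C_0E)_+$. By (2),
$$K\lesssim E+\bar A,\qquad\int_0^{R_c}\bar A\,\frac{d\rho}\rho\lesssim E,\qquad\int_0^\rho K\lesssim E\rho,\qquad\|w\|\lesssim E^{1/2}\rho .$$
The last bound holds at every centre, so Lebesgue differentiation gives the first assertion.

Put $\mu(\rho)=\rho^2\int_{S^2}m(c+\rho\omega)^4\,d\omega$. It suffices to prove
$$\int_0^{R_c}\mu\,\frac{d\rho}\rho\lesssim E.\tag{12}$$
Indeed, if $c'$ is the point of $\mathsf S$ nearest to $x\notin\mathsf S$, then $|x'-c'|\le3|x'-x|$ outside $B(x,R_x)$. Since $m^4\le4\int|u|^3|u_t|\,dt$, we already have
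$$\mu\lesssim(AK)^{1/2}\lesssim E+\bar A .\tag{13}$$
Thus each dyadic interval contributes $O(E)$ to (12). It remains to sum these contributions.

**Step 1: removing the angular mean.** Work on one of the hemispheres $S_\pm$ on which the azimuth lies in $\pm(0,\pi)$, using the time $T$. Fix $\chi\in C_c^\infty(S_\pm)$ with integral one. Put
$$y=\int w\chi\,d\omega,\qquad \tilde w=w-y,\qquad Q=\int_{S_\pm}\sup_T|\tilde w|^4 .$$
For almost every $\rho$, $Q\le4\|\tilde w\|_6^3\|\tilde w_T\|_2<\infty$. The Gagliardo–Nirenberg and Poincaré inequalities on $S_\pm$ give $\|\tilde w\|_6^6\lesssim Q\rho^2A$. Hence $Q\lesssim\rho^2AK$.

Set $Y_\pm(\rho)=\rho^{-1/2}\sup_T|y|$. Then $\mu\lesssim AK+Y_+^4+Y_-^4$. Use this where $\bar A\le E$, and (13) elsewhere, to get
$$\mu\lesssim\bar A+Y_+^4+Y_-^4.\tag{14}$$

**Step 2: the mean.** We have $y_{\rho\rho}-y_{TT}=f_1+f_2$, where
$$f_1=\rho^{-2}\!\int\nabla_\omega w\cdot\nabla_\omega\chi=-\rho^{-2}\!\int w\,\Delta_\omega\chi,\qquad f_2=\rho\!\int N(u)\chi .$$
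Thus $\|f_1\|_{L^2_T}\lesssim\rho^{-1}A^{1/2}$ and $\|\partial_Tf_1\|_{L^2_T}\lesssim\rho^{-2}K^{1/2}$. Using also the first assertion,
$$\|f_1\|_{L^\infty_T}\lesssim\rho^{-3/2}\big((E\bar A)^{1/4}+\bar A^{1/2}\big),\qquad\|f_2\|_{L^2_T}\lesssim E^{1/2}\mu/\rho .$$

The equation makes $y_\rho\pm y_T$ continuous in $\rho$ with values in $L^2_T$. Call a radius *good* if their norms there are at most $CE^{1/2}$ for both hemispheres. For a suitable absolute $C$, every interval $[\rho,2\rho]\subset(0,R_c)$ contains a good radius.

Let $\rho_0<R$ be good, and put $M_\rho[f]=\sup_{|I|=2\rho}\int_I|f|$. Integrate $y_\rho+y_T$ along outgoing characteristics from $\rho_0$, and express it in turn along incoming characteristics from $R$. For $\rho_0<\rho<R$ this gives
$$\sup_T|y(\rho)|\lesssim(E\rho_0)^{1/2}+M_\rho[(y_\rho+y_T)(R)]+\int_{\rho_0}^R\big(\min(\rho,\sigma)\|f_1(\sigma)\|_\infty+M_\rho[f_2(\sigma)]\big)\,d\sigma .$$

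Rearrangement and Hardy's inequality give $\int_0^\infty\rho^{-2}M_\rho[f]^2d\rho\lesssim\|f\|_2^2$. Also $M_\rho[f]^2\le2\rho\|f\|_2^2$. Hence
$$\|\rho^{-1/2}M_\rho[f]\|_{L^4(d\rho/\rho)}\lesssim\|f\|_2 .$$
After division by $\rho^{1/2}$, the $f_1$ term is bounded by the multiplicative convolution of $\min(\rho,1/\rho)^{1/2}$ with $(E\bar A)^{1/4}+\bar A^{1/2}$. By Young's inequality its $L^4(d\rho/\rho)$ norm is $O(E^{1/2})$.

Put $\mathcal K=\int_{\rho_0}^R\mu\,d\rho/\rho$. We have shown that $\|Y_\pm\|_{L^4((\rho_0,R),d\rho/\rho)}\lesssim E^{1/2}(1+\mathcal K)$. By (14),
$$\mathcal K\lesssim E+E^2(1+\mathcal K)^4 .$$
So $\mathcal K\le1$ implies $\mathcal K\lesssim E$. Moving $R$ to a good radius in $[2R,4R]$ increases $\mathcal K$ by $O(E)$, by (13). For small $E$, induction keeps $\mathcal K\lesssim E$. If $R_c<\infty$, (13) handles the last interval. Letting $\rho_0\to0$ proves (12). ∎

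## 6. An orientation change for the nonlinear Helmholtz equation

From now on $p=5$. On $\mathbb R^3_\xi$, with $\gamma=9/10$, put
$$\mathcal B=\langle\xi\rangle^{-\gamma}L^\infty,\qquad\mathcal B'=\langle\xi\rangle^{-5\gamma}L^\infty .$$
We will use the elementary bound
$$\int\frac{|f(\xi')|}{|\xi-\xi'|^{b}}\,d\xi'\le C\langle\xi\rangle^{-b}\|\langle\cdot\rangle f\|_{L^1\cap L^2}\qquad(0<b\le1).\tag{15}$$

Let $\mathcal R^\pm$ be convolution with $e^{\pm i|\xi|}/4\pi|\xi|$. These operators are compact from $\mathcal B'$ to $\mathcal B$, by (15) and equicontinuity. Put
$$\mathcal R=\mathcal R^+,\qquad\mathcal F=\mathcal R^+-\mathcal R^-,\qquad\Phi(W)=W+\mathcal RN(W).$$
The equation $\Phi(W)=\mathcal F\zeta$ is the scattering problem for $-\Delta W-W+N(W)=0$; compare [CEW]. Every entire solution of $\Delta W+W=0$ with finitely many spherical harmonics lies in the range of $\mathcal F$.

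**Proposition 9.** *There is a continuous path $(W_s,\zeta_s)\in\mathcal B\times\mathcal B'$, $s_0\le s\le s_1$, with $\Phi(W_s)=\mathcal F\zeta_s$, such that:*

1. *$\Phi'(W_{s_0})$ and $\Phi'(W_{s_1})$ are invertible and have opposite Leray–Schauder indices;*
2. *$(V,\zeta)\mapsto\Phi'(W_s)V-\mathcal F\zeta$ has a bounded right inverse, continuous in $s$.*

We first find a radial solution with degenerate linearization, using asymptotic phases as in [MS]. Several modes may degenerate at once, so we then perturb the solution to isolate a simple crossing.

**Step 1: radial solutions.** For $0\le\alpha<1$, let $f=f_\alpha$ solve
$$f''+2f'/\rho+f-f^5=0,\qquad f(0)=\alpha,\quad f'(0)=0 .$$
The energy $\mathcal E=f'^2/2+f^2/2-f^6/6$ decreases, so $|f|\le\alpha$. With $w=\rho f$, the quantity $H=w'^2+w^2-w^6/(3\rho^4)$ satisfies
$$H\ge w'^2+\tfrac23w^2,\qquad 0\le H'\le2f^4H/\rho .$$
First this gives $H=O(\rho^{2\alpha^4})$, so $f$ decays at a power rate. Then it shows that $H$ is bounded. Thus $|f|+|f'|\le C\langle\rho\rangle^{-1}$, locally uniformly in $\alpha$, and $\alpha\mapsto f_\alpha\in\mathcal B$ is continuous.

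For real $W$ we have $N'(W)=W^4\Lambda$, where $\Lambda V=5\operatorname{Re}V+i\operatorname{Im}V$. For $\mu\in\{1,5\}$ put
$$L_{\ell,\mu}=-\partial_\rho^2+\ell(\ell+1)\rho^{-2}+\mu f^4-1 .$$
Let $g_{\ell,\mu}$ be its regular null solution. Let $\vartheta_{\ell,\mu}$ be the Prüfer angle, so that $\tan\vartheta=g/g'$ and $\vartheta(0)=0$. Normalize so that
$$g_{\ell,\mu}=\sin(\rho+\delta_{\ell,\mu})+o(1),\qquad \delta_{\ell,\mu}=\lim_{\rho\to\infty}(\vartheta_{\ell,\mu}-\rho).$$
The difference $\Delta_\ell=\delta_{\ell,1}-\delta_{\ell,5}$ is nonnegative by Sturm comparison. It is continuous in $\alpha$ and vanishes at $\alpha=0$.

A component of an element of $\ker\Phi'(f)$ along a real harmonic $Y_\ell$ has the form $\rho^{-1}(c_1g_{\ell,5}+ic_2g_{\ell,1})Y_\ell$, with $c_1,c_2$ real. Such a function lies in the kernel exactly when its $e^{-i\rho}$ term vanishes, that is, when $c_1+ic_2e^{-i\Delta_\ell}=0$. So $\Phi'(f)$ is invertible if and only if $\cos\Delta_\ell\ne0$ for all $\ell$.

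The same reasoning shows that $I+\mu\mathcal Rf^4$ is always invertible. Thus, on real functions, $\mathcal S_\mu=\operatorname{Re}(I+\mu\mathcal Rf^4)^{-1}\mathcal R$ is a right inverse of $-\Delta-1+\mu f^4$.

**Step 2: a degeneracy occurs.** As $\alpha\to1$, $f_\alpha\to1$ locally uniformly. So there are radii $R_\alpha\to\infty$ with $\mathcal E(R_\alpha)=1/6$. Along a subsequence, $f_\alpha(R_\alpha+\cdot)$ converges locally uniformly to a nonconstant periodic solution $q$ of $q''+q=q^5$, with $|q|<1$.

Let $e_\mu$ be the bottom of the spectrum of $-\partial^2+\mu q^4$ on $\mathbb R$. Then $e_1<\min(1,e_5)$. Choose $e$ strictly between these two numbers, and integers $\ell$ with $\ell/R_\alpha\to\sqrt{1-e}$. Near $R_\alpha$, the coefficients of $L_{\ell,\mu}$ converge to those of $-\partial^2+\mu q^4-e$.

For $\mu=1$, the limiting quadratic form is negative on four test functions with disjoint supporting intervals. For $\mu=5$ it is strictly positive. So for $\alpha$ near $1$ there is an interval in which $g_{\ell,1}$ has at least four zeros and $g_{\ell,5}$ has at most one. At its right end $\vartheta_{\ell,1}\ge\vartheta_{\ell,5}+\pi$, and this persists by comparison. Hence $\Delta_\ell\ge\pi$.

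Consequently there is a first $\alpha_*\in(0,1)$ at which $\Phi'(f_\alpha)$ is singular. Its kernel has a finite basis
$$v_i=\rho^{-1}(g_{\ell_i,5}-ig_{\ell_i,1})Y_i .$$
Here the $Y_i$ are the standard real orthonormal harmonics of those degrees $\ell_i$ with $\Delta_{\ell_i}(\alpha_*)=\pi/2$. Put $L_0=\max\ell_i$, and let $\Pi$ project onto degrees at most $L_0$.

Property (2) holds at $f_{\alpha_*}$, and hence nearby. Indeed, $\Phi'(f)$ is invertible on $\ker\Pi$. For $V_0=\Pi V_0$, put
$$V=V_0-\mathcal S_5(5f^4\operatorname{Re}V_0)-i\mathcal S_1(f^4\operatorname{Im}V_0).$$
Then $\Phi'(f)V-V_0$ is an entire Helmholtz solution of degree at most $L_0$. These form a finite-dimensional subspace of the range of $\mathcal F$.

**Step 3: the singular part of the inverse.** For $\alpha<\alpha_*$ put $\mathcal G_\alpha=\Phi'(f_\alpha)^{-1}\mathcal R$. Write $\mathcal G_\alpha(\rho^{-1}hY_i)=\rho^{-1}yY_i$, where $y\sim c\,e^{i(\rho+\delta_{\ell,5})}$ and $\ell=\ell_i$. Green's identity gives
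$$\operatorname{Re}c=\int g_{\ell,5}\operatorname{Re}h,\qquad\operatorname{Im}(ce^{-i\Delta_\ell})=\int g_{\ell,1}\operatorname{Im}h .$$
Up to a uniformly bounded term given by $\mathcal S_5$ and $\mathcal S_1$, the function $y$ is a real combination of $g_{\ell,5}$ and $ig_{\ell,1}$. At $\alpha_*$ we have $g_{\ell,5}-ig_{\ell,1}\sim-ie^{i(\rho+\delta_{\ell,5})}$.

Put $\eta=\min_i\cos\Delta_{\ell_i}(\alpha)>0$. Choose a sequence $\alpha\uparrow\alpha_*$ along which $\eta/\cos\Delta_{\ell_i}\to t_i\in[0,1]$. At least one $t_i$ equals $1$. The preceding formulas give, in operator norm,
$$\eta\,\mathcal G_\alpha\Pi\to\mathcal G_*,\qquad \mathcal G_*h=-\sum_it_iv_i\int\operatorname{Re}(v_ih).\tag{16}$$
Also $\mathcal G_\alpha(I-\Pi)$ converges to an operator $\mathcal G^\perp$. It is bounded from $L^{6/5}$ to $L^6$, because $\mathcal R$ is, and $\mathcal Rf^4\Lambda$ maps $L^6$ into $\mathcal B$ by (15).

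**Step 4: a nonradial perturbation.** Let $Y$ be a real spherical harmonic of degree $J>2L_0$, to be chosen in Step 5. Put $\phi=\rho^{-1}gY$, where $g$ is a fixed multiple of $g_{J,5}$. Normalize it so that, at $\alpha_*$,
$$d\nu_J=g^2\rho^{-4}\,d\rho$$
is a probability measure.

Let $\phi^\sharp$ be a real combination, with fixed coefficients, of the functions $\rho^{-1}g_{\ell,5}Y_\ell$ with $\ell\le2L_0$. Put $\chi=\phi^\sharp-10\,\mathcal S_5(f^3\phi^2)$. Choose the coefficients so that, at $\alpha_*$, the components of $\chi$ of degree at most $2L_0$ are given by variation of constants from $\rho=0$.

For small $\epsilon$, the contraction principle solves
$$V=\epsilon\phi+\epsilon^2\phi^\sharp-\mathcal S_5\big((f+V)^5-f^5-5f^4V\big).$$
This gives real solutions of the nonlinear Helmholtz equation
$$W=f+V=f+\epsilon\phi+\epsilon^2\chi+O(\epsilon^3),$$
uniformly for $\alpha$ near $\alpha_*$. Each of $f$, $\phi$, $\phi^\sharp$ and $\mathcal S_5(\cdot)$ lies in $\mathcal R^+\mathcal B'+\mathcal R^-\mathcal B'$. So $W=\mathcal R^+h_++\mathcal R^-h_-$, with $h_\pm$ continuous in $\epsilon$. Since $h_++h_-=-N(W)$, we get $\Phi(W)=-\mathcal Fh_-$.

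Now $W^4=f^4+\epsilon V_1+\epsilon^2V_2+O(\epsilon^3)$, where
$$V_1=4f^3\phi,\qquad V_2=6f^2\phi^2+4f^3\chi,\qquad\Pi V_1\Pi=0 .$$
Set $\epsilon^2=s\eta$ with $s>0$, and conjugate $\Phi'(f)^{-1}\Phi'(W)$ by $\epsilon\Pi+(I-\Pi)$. By (16), as $\alpha\uparrow\alpha_*$ the result converges to
$$\begin{pmatrix}I+s\mathcal G_*V_2\Lambda&s\mathcal G_*V_1\Lambda\\ \mathcal G^\perp V_1\Lambda&I\end{pmatrix}.$$
Its Schur complement is a finite-rank perturbation of the identity with determinant $\det(I-s\,\mathsf tQ)$. Here $\mathsf t=\operatorname{diag}(t_i)$, we keep only the indices with $t_i>0$, and
$$Q_{ij}=\int\operatorname{Re}\Big(v_i\,\big(V_2\Lambda-V_1\Lambda\mathcal G^\perp V_1\Lambda\big)v_j\Big).$$

It remains to choose $J$ and $Y$ so that $\mathsf tQ$ has a simple positive eigenvalue $1/s_*$. The determinant then changes sign at $s_*$. Taking $s_0<s_*<s_1$ close to $s_*$, and then $\alpha$ close to $\alpha_*$, proves the proposition.

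**Step 5: a simple eigenvalue.** Fix $\alpha=\alpha_*$ and let $J\to\infty$. Put $\lambda=J(J+1)$ and $\varpi=1-\lambda\rho^{-2}-5f^4$, so that $g''+\varpi g=0$. We claim that
$$\int\rho^{-b}\,d\nu_J\to0\quad(b>0),\qquad\int e^{in\rho}\,d\nu_J\to0\quad(n=\pm2,\pm4).\tag{17}$$

Multiplying the equation by $\rho^{-m}g$, for $m\ge4$, gives
$$\big(\lambda-\tfrac12m(m+1)\big)\int g^2\rho^{-m-2}\le\int g^2\rho^{-m}.$$
This proves the first claim, and also $\nu_J(\rho<J/b)\le Cb^{-2}$.

On $\rho\ge2J$ we have $\frac12\le\varpi\le1$ and $\int|\varpi'|\le C$. There $g'^2+\varpi g^2$ is comparable to a constant, and so is the integral of $g^2$ over any interval of length $10$. Hence $\nu_J(\rho>bJ)\le Cb^{-3}$ for $b\ge2$.

Finally, $(g^2)'''+4\varpi(g^2)'+2\varpi'g^2=0$. Testing with $e^{in\rho}\rho^{-4}\kappa(\rho/J)$, for $\kappa\in C_c^\infty(0,\infty)$, gives
$$\int\big(4-n^2-4J^2/\rho^2\big)\,\kappa(\rho/J)\,e^{in\rho}\,d\nu_J=O(1/J).$$
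The first factor never vanishes when $|n|\ge2$. With the two tail bounds, this proves (17).

Suppose $\|Y\|_{L^2(S^2)}$ stays bounded. Two of the three terms in $Q$ then tend to zero.

- The term containing $\mathcal G^\perp$ is at most $C\|\langle\xi\rangle^{-4}\phi\|_{6/5}^2\le C\int\rho^{-1}d\nu_J$.
- Only the components $\chi_\ell$ with $\ell\le2L_0$ contribute to $Q$. Variation of constants gives $|\rho\chi_\ell(\rho)|\le C\int_0^\rho(1+\sigma^{-\ell})\,d\nu_J(\sigma)$. This is bounded and tends to zero pointwise, so dominated convergence applies.

Therefore
$$Q_{ij}=6\int_{S^2}Y^2Y_iY_j\ \int(\rho f)^2\big(5g_{\ell_i,5}g_{\ell_j,5}-g_{\ell_i,1}g_{\ell_j,1}\big)\,d\nu_J+o(1).$$
Here $\rho f=a_0g_{0,1}$ with $a_0\ne0$. When $\ell_i=\ell_j=\ell$, (17) shows that the radial integral tends to the mean value of
$$a_0^2\sin^2(\rho+\delta_{0,1})\big[5\sin^2(\rho+\delta_{\ell,5})-\cos^2(\rho+\delta_{\ell,5})\big].$$
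This mean is $a_0^2\big(1+\frac34\cos2(\delta_{0,1}-\delta_{\ell,5})\big)>0$.

Let $L=\max\{\ell_i:t_i>0\}$. If $L=0$, the matrix is $1\times1$, and any normalized $Y$ works. Otherwise put $Z=\operatorname{Re}(\omega_1+i\omega_2)^{2L}$. For small $b$ we can arrange that, in degrees at most $2L_0$,
$$Y^2\to1+bZ .$$
The construction is that of [JZ]. Averaging over great circles multiplies $Z$ by the Legendre value $P_{2L}(0)\neq0$. So $1+bZ$ is a positive mixture of great-circle measures. By Carathéodory's theorem, a finite mixture $\sum b_n\sigma_n$ on distinct circles has the same components up to degree $2L_0$. Take $Y=\sum\sqrt{b_n}\,Y^{(n)}$, where $Y^{(n)}$ is a normalized rotation of $\operatorname{Re}(\omega_1+i\omega_2)^J$ concentrating on the $n$th circle. The cross terms vanish in the limit.

Among harmonics of degree at most $L$, the matrix $\int ZY_iY_j$ has just two nonzero entries. They are the diagonal entries for the harmonics of degree $L$ and azimuthal order $L$, and they have opposite signs. Thus $\mathsf tQ$ converges to a positive diagonal matrix in which exactly two entries move with $b$, in opposite directions. For small $b\neq0$ these are simple eigenvalues. They remain simple, real and positive for large $J$. This proves Proposition 9. ∎

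## 7. Non-uniqueness: proof of Theorem 1(c)

By scaling and reflection, take $a=\sqrt2$. We concentrate on the CTC $\{t=0,\ r=1,\ z=0\}$. For a large integer $k$, put
$$y=(t,r,z),\quad y_0=(0,1,0),\quad\xi=k(y-y_0),\quad\Omega=\{|y-y_0|<\tfrac14\},$$
$$u=k^{1/2}e^{ik(\varphi-at)}U(y),\qquad G_k^\pm=k^2e^{-ik(\varphi-at)}\,G^\pm\,e^{ik(\varphi-at)} .$$
The equation $u+GN(u)=u_0$ becomes $U+G_k^+N(U)=U_0$.

Let $h(x)=\langle x\rangle^{-9/10}r^{-1/20}$. Define $h_k=\langle\xi\rangle^{-\gamma}$ on $\Omega$ and $h_k=k^{-\gamma}h$ elsewhere. Put $\mathcal B_k=h_kL^\infty$ and $\mathcal B_k'=h_k^5L^\infty$, as spaces of functions of $y$. Let $\iota_kW=1_\Omega W(\xi)$. Let $\pi_k$ restrict to $\Omega$, pass to the variable $\xi$, and extend by zero.

**Lemma 10.** $\ \|G_k^\pm-\iota_k\mathcal R^\pm\pi_k\|_{\mathcal B_k'\to\mathcal B_k}\to0$.

*Proof.* Proposition 7(1) and (15) show that $G^\pm$ is bounded from $h^5L^\infty$ to $hL^\infty$. So sources outside $\Omega$ contribute an operator of norm $O(k^{2-4\gamma})\to0$.

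For sources in $\Omega$, change variables from $\theta$ to the source time $t'$ in (10). In the direct term, $t-t'=a\theta\pm d$. This is increasing in $\theta$, because $|\partial_\theta d|\le r'\le\frac54<a$. The direct part of the kernel of $k^{-2}G_k^\pm$ is therefore
$$\frac{r'\,e^{\pm ik(ad\pm\theta)}}{4\pi(ad\pm rr'\sin\theta)}\,1_{|\theta|<\pi},\tag{18}$$
where we used $a^2=2$. Since $r'\ge\frac34$, we have $|\theta|\le Cd$, and hence $|y-y'|\le Cd$. So (18) is $O(|y-y'|^{-1})$.

For bounded $\xi$ and $\xi'$, we have $\theta=O(1/k)$, $\ ad\pm\theta\geq0$, and
$$(ad\pm\theta)^2=(t-t')^2+d^2-\theta^2=|y-y'|^2+O(k^{-3}).$$
Thus $k^{-1}$ times (18) tends to $e^{\pm i|\xi-\xi'|}/4\pi|\xi-\xi'|$, locally uniformly off the diagonal.

The diffracted part is at most $C\int_0^\infty|\beta(s,\theta_s)|\,d_s^{-1}\,ds$, where $\theta_s=(t-t'\mp d_s)/a$. For $s\le1$ use $|\theta_s-\theta_0|\le Cs^2$ and $|\partial_\theta\beta|\le Cs^{-2}$. For $s\ge1$ use $|\beta|\le2s^{-2}$. Since $d_s\ge c\langle x\rangle$, this part is $O(\langle x\rangle^{-1})$.

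So a source in $\Omega$ bounded by $\langle\xi\rangle^{-5\gamma}$ produces a function bounded by
$$C\langle\xi\rangle^{-1}+C(k\langle x\rangle)^{-1}.$$
Relative to $h_k$, this is $O(k^{\gamma-1})$ outside $\Omega$, and $O(L^{\gamma-1})$ on $\Omega\cap\{|\xi|>L\}$. The latter bound also holds for $\mathcal R^\pm$. On $|\xi|\le L$, the kernel limit and kernel bounds give uniform convergence. Let $k\to\infty$ and then $L\to\infty$. ∎

**Reduction to the Helmholtz problem.** For $\zeta\in\mathcal B'$, let $\zeta^k$ be $1_{|\xi|<k/8}\,\zeta$ mollified at scale $1/k$. By (15) and equicontinuity, $\|\mathcal R^\pm(\zeta^k-\zeta)\|_{\mathcal B}=o(1)\|\zeta\|_{\mathcal B'}$. Put
$$U_0(\zeta)=(G_k^+-G_k^-)\,\iota_k\zeta^k .$$
The corresponding $u_0$ is $G^+-G^-$ applied to a function in $C_c^\infty(M)$. So it is a free wave in $X$, and it has incoming data by Lemma 6.

The function $U=\iota_kW+Z$ solves $U+G_k^+N(U)=U_0(\zeta)$ provided
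$$W+\mathcal R\pi_kN(U)=\mathcal F\zeta,\qquad Z=U_0(\zeta)-\iota_k\mathcal F\zeta-(G_k^+-\iota_k\mathcal R\pi_k)N(U).\tag{19}$$
On bounded sets of $(W,\zeta)$, Lemma 10 lets us solve the second equation by contraction. The size and Lipschitz constant of the resulting $Z(W,\zeta)$ are $o(1)$. The first equation becomes
$$\Phi(W)-\mathcal F\zeta+e_k(W,\zeta)=0,\tag{20}$$
where $e_k$ also has size and Lipschitz constant $o(1)$.

**Two solutions.** By Proposition 9(2) and the contraction principle, (20) has a continuous path of solutions $(W^k_s,\zeta^k_s)$ converging uniformly to $(W_s,\zeta_s)$. The pair $(W_s^k+V,\zeta_s^k)$ also solves (20) exactly when
$$V=(I+\tilde e_s)^{-1}\mathcal R\big(N(W^k_s)-N(W^k_s+V)\big),\tag{21}$$
where $\tilde e_s(V)=e_k(W_s^k+V,\zeta_s^k)-e_k(W_s^k,\zeta_s^k)$. The right side of (21) is a continuous family of compact maps. As $k\to\infty$, it converges uniformly on bounded sets to $\mathcal R(N(W_s)-N(W_s+V))$.

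We now use Krasnosel'skiĭ's bifurcation argument. Fix a small $\delta>0$, and then a large $k$. By Proposition 9(1), the Leray–Schauder degrees of (21) on $\|V\|_{\mathcal B}<\delta$ are opposite at $s_0$ and $s_1$. By homotopy invariance, (21) has a solution with $\|V\|_{\mathcal B}=\delta$ for some $s$.

The first equation in (19) recovers $W$ from $U$ and $\zeta$. So we have two distinct functions $u$ satisfying
$$u+GN(u)=u_0,\qquad|u|\le Ck^{1/2}h_k,\tag{22}$$
with the same $u_0$ and with $C$ independent of $k$.

**Regularity and data.** By duality, $G^-P\zeta=\zeta$ for $\zeta\in C_c^\infty(M)$. So (22), Proposition 7(1) and Fubini's theorem give (1) in distributions.

The equation for $U$ has principal part $(a^2/r^2-1)\partial_t^2+\partial_r^2+\partial_z^2$. This is elliptic for $0<r<a$, so $U$ is smooth there. Choose a cutoff $\chi(y)$ compactly supported in that region and equal to $1$ near $\overline\Omega$. Then
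$$u=u_1-G\big((1-\chi)|u|^4u\big),\qquad u_1=u_0-G(\chi N(u)).$$

Let $\mathcal Y^m$ be the space with norm $\sup_x\langle x\rangle\|u(\cdot,x)\|_{H^m_t}$. By Proposition 7(2), $u_1\in\mathcal Y^m$ for all $m$. Outside $\Omega$ we have $|u|^4\le Ck^{2-4\gamma}h^4$, and $h^4\in L^1\cap L^2$. So the linear operator $G(1-\chi)|u|^4$ has norm $O(k^{2-4\gamma})$ on both $hL^\infty$ and $\mathcal Y^0$. Its Neumann series gives $u\in\mathcal Y^0$.

Suppose $u\in\mathcal Y^m$, and let $n$ be the $\mathcal Y^0$ norm of a time difference quotient of $\partial_t^mu$. The product rule and $\|v\|_\infty^2\le2\|v\|_2\|v_t\|_2$ give
$$n\le C_{m,k}(1+n^{1/2})+Ck^{2-4\gamma}\,n ,$$
where the last constant is independent of $m$. Thus $u\in\mathcal Y^m$ for every $m$. The elliptic equation $(\partial_t^2+D\cdot D)u=2u_{tt}+N(u)$, together with its time derivatives, then shows that $u\in C^\infty(M)$.

Finally, $\|N(u)(\cdot,x)\|_{H^1_t}=O(\langle x\rangle^{-5})$. By Proposition 7(3), both solutions lie in $X$ and have the same incoming data as $u_0$. By Lemma 6, both are admissible. ∎
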